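\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\res}{\mathbin{\llcorner}}

\title[Generic uniqueness for extreme curves]{A short proof of generic uniqueness of area minimizers for extreme curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact orientable $3$-manifold with mean convex boundary. Coskunuzer and Etg\"u showed that a $C^0$-generic simple closed curve in $\partial M$ bounds exactly one area minimizing disk if it is nullhomotopic in $M$, and exactly one absolutely area minimizing surface if it is nullhomologous in $M$. We derive both theorems from a single variational argument. When $\partial M$ is smooth, the argument also proves them in every $C^k$-topology.
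\end{abstract}

\maketitle

\section{Introduction}

A curve may bound several solutions of the Plateau problem, and it is natural to ask how often this happens. Rad\'o \cite{Ra} and Nitsche \cite{Ni} found geometric conditions under which a curve in $\R^3$ bounds only one minimal disk. Uniqueness of the minimizer for generic curves in $\R^3$ is due to Tromba \cite{Tr} for disks and to Morgan \cite{Mo} for surfaces of arbitrary genus. White \cite{Wh} and Caldini, Marchese, Merlo and Steinbr\"uchel \cite{CMMS} obtained results of this kind in all dimensions and codimensions. In these generic results the boundary may be perturbed in any direction.

Curves that must stay in the boundary of a mean convex $3$-manifold $M$ were studied by Coskunuzer \cite{Co1} when $H_2(M;\Z)=0$, and by Coskunuzer and Etg\"u \cite{CE} in general. We give a new proof of the two main theorems of \cite{CE}. Write $\E$ and $\F$ for the spaces of simple closed curves in $\partial M$ that are, respectively, nullhomotopic and nullhomologous in $M$, both with the $C^0$-topology.

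\noindent{\bf Theorem \ref{disk}.} {\em For every compact, orientable, mean convex $3$-manifold $M$, the set $\U$ of curves bounding exactly one area minimizing disk is dense in $\E$, and is a countable intersection of open dense subsets of $\E$.}

\noindent{\bf Theorem \ref{surface}.} {\em For every such $M$, the set $\V$ of curves bounding exactly one absolutely area minimizing surface is dense in $\F$, and is a countable intersection of open dense subsets of $\F$.}

Since the curves are only continuous, one convention has to be fixed. We call a surface minimizing when its compact pieces away from the boundary are minimizing. This is equivalent to having least total area, unless the curve itself has positive area (Lemma \ref{total}). If total area is used for those curves too, the uniqueness curves still contain a dense $G_\delta$ set, but an example in Section 5 shows that they need not form one.

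The proofs in \cite{CE} trap the minimizers of each curve in a ``lens'' and measure the thickness of these lenses. For disks, this requires auxiliary area minimizing annuli and a series of exchange arguments. For surfaces, where minimizers with disjoint boundaries can cross \cite{Co2}, it requires Plateau problems in a sequence of larger manifolds, followed by control of homology classes.

We replace all of these constructions by Lemma \ref{key}. Let a short arc of the curve slide in $\partial M$, tied to its original position by springs, and minimize the least area plus the energy of the springs. At the minimum, every area minimizer must balance the same spring force. This determines the component of its conormal tangent to $\partial M$. The conormal is a unit vector and the surface lies on one side of $\partial M$, so the whole conormal is determined. Unique continuation then determines the surface. Neither the topology of the surface nor that of $M$ plays a role. This proves density, and the $G_\delta$ property follows from compactness.

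The idea of telling minimizers apart by their first variation at the boundary, together with unique continuation, comes from Morgan \cite{Mo} and is also used by White \cite{Wh}. Quadratic penalties are a standard device of variational analysis \cite{BP}. The passage from density to genericity by compactness is also standard; compare \cite{CMMS}. Our contribution is to combine these ideas using only variations tangent to $\partial M$.

Section 2 fixes the definitions and checks that the classical theory applies to rough curves and piecewise smooth $\partial M$. Sections 3 and 4 prove the two theorems. Section 5 treats the $C^k$-topologies and curves of positive area.

\section{Preliminaries}

\begin{defn}
A compact domain $M$ in a smooth Riemannian $3$-manifold $N$ is {\em mean convex} if
\begin{itemize}
\item $\partial M$ is a piecewise smooth surface (a subcomplex of a smooth triangulation),
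\item each face has nonnegative mean curvature for the inward normal, and
\item each face $F$ extends to a smooth surface $F'\subset N$ with $F'\cap M=F$.
\end{itemize}
\end{defn}

The last condition makes the edges and corners convex. Throughout, $M$ is orientable and mean convex. We may take $N$ closed and isometrically embedded in $\R^m$. Then $M$ is a Lipschitz retract of a neighborhood in $\R^m$. Area and mass are denoted by $|\cdot|$.

A {\em curve} is a continuous injection $\gamma:S^1\to\partial M$, or its image. As in \cite{Co1}, curves carry the supremum metric. A point of $\gamma$ is {\em regular} if $\gamma$ and $\partial M$ are smooth near it. A curve is {\em tame} if it is piecewise smooth and has a regular point. By the Schoenflies theorem, tame curves are dense and every curve $\gamma$ is the core of an annulus in $\partial M$. A {\em parallel} of $\gamma$ is a tame curve in such an annulus that is disjoint from $\gamma$ and homotopic to it there. It is also a parallel of every curve close to $\gamma$.

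Let $B_r$ be the open disk of radius $r$ about $0\in\R^2$, and let $B=B_1$.

\begin{defn}
A {\em disk spanning $\gamma$} is a continuous map $u:\overline B\to M$, locally Lipschitz and of finite area on $B$, such that $u|_{S^1}=\gamma\circ\psi$ with $\psi$ weakly monotone of degree one. It is {\em area minimizing} if it is conformal and harmonic as a map to $N$ and, for each $r<1$, the map $u|_{\overline B_r}$ has least area among Lipschitz maps to $M$ with the same boundary values.
\end{defn}

Area minimizing disks that differ by a conformal automorphism of $B$ are identified. A nonconstant conformal harmonic map is not constant on any boundary arc, so $\psi$ is a homeomorphism for these disks. Each of them therefore has exactly one {\em normalized} parametrization, in which $\psi$ fixes the cube roots of unity.

Orientable surfaces of arbitrary topology are treated as currents \cite{Fe}.

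\begin{defn}\label{surfdef}
Let $\alpha$ be a parallel of $\gamma$, and let $R$ be the open annulus between them, oriented so that $\alpha$ is its negative boundary. A {\em surface spanning $\gamma$} is a current
$$\Sigma=(S+R)\res(M\setminus\gamma),$$
where $S$ is an integral $2$-current in $M$ with $\partial S=\alpha$. It is {\em absolutely area minimizing} if $|\Sigma|\le|\Sigma+Z|$ for every integral $2$-cycle $Z$ in $M$.
\end{defn}

For rectifiable $\gamma$, the spanning surfaces are just the integral currents in $M$ with boundary $\gamma$. The choice of parallel is immaterial: changing it adds to every $S$ the same current, of mass at most $2|\partial M|$. For a given parallel, $\Sigma$ determines $S$, because by the constancy theorem no nonzero integral $2$-cycle is supported in $\gamma$. By the triangle inequality, the minimizing property passes to the restriction of $\Sigma$ to any Borel set.

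In either problem, let $a(\gamma)$ be the infimum of the areas of all disks, or all surfaces, spanning $\gamma$. A conformal harmonic disk or a surface that attains $a(\gamma)$ is clearly minimizing. Conversely:

\begin{lem}\label{total}
If $\mathcal H^2(\gamma)=0$, then in either problem every minimizer spanning $\gamma$ has area $a(\gamma)$.
\end{lem}

\begin{proof}
Two spanning surfaces differ by an integral cycle, which settles that case. For disks we use a form of the Federer--Fleming deformation. Let $u$ be minimizing and let $v$ be any spanning disk. Fix $r<1$. Let $\eta$ be the total area of $u$ and $v$ on $B\setminus B_r$, and let $L$ be their total length on $\partial B_r$.

For small $0<\tau<\delta$ put $I=[0,\tau]+\delta\Z$ and $\phi(t)=\frac\delta\tau\int_0^t1_I$. For $b\in[0,\delta]^m$ define $P:\R^m\to\R^m$ by $P_k(x)=b_k+\phi(x_k-b_k)$. This map moves points by at most $\sqrt m\,\delta$. Since $\phi'$ has mean $1$, averaging over $b$ shows that, for at least half of all $b$, composition with $P$ multiplies $\eta$ and $L$ by at most a constant $C(m)$.

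The projections of $\gamma$ to the coordinate planes are compact null sets. So if $\tau$ is small enough, one of these $b$ has the further property that no $x\in\gamma$ satisfies $x_k-b_k\in I$ for two indices $k$. Then $P$ maps a small neighborhood of $\gamma$ into a grid of lines.

For $s$ near $1$, join $u|_{\partial B_s}$ to $v|_{\partial B_s}$ by a Lipschitz homotopy in that neighborhood. Attach $u$ and $v$ on $B_s\setminus B_r$, and apply $P$. The resulting annulus has area at most $C\eta$. Straight homotopies of area at most $C\delta L$ join its ends to $u|_{\partial B_r}$ and $v|_{\partial B_r}$. Retracting to $M$ and attaching $v|_{B_r}$ gives a competitor for $u|_{B_r}$. Hence $u|_{B_r}$ has area at most $|v|+C(\eta+\delta L)$, where $C$ depends only on $M$. Let $\delta\to0$ and then $r\to1$.
\end{proof}

We need existence and regularity theory only for tame curves. This is the one place where mean convexity is used.

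\begin{thm}\label{reg}
A tame curve $\gamma$ in $\E$ (respectively $\F$) bounds an area minimizing disk (respectively an absolutely area minimizing surface). Every such disk is an embedding, and every such surface has multiplicity one. In both cases the underlying compact set $\Sigma$ has the following properties:
\begin{enumerate}
\item $\Sigma\setminus\gamma$ is a connected, smooth, embedded minimal surface;
\item near each regular point of $\gamma$, $\Sigma$ is a smooth surface with boundary $\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Lemma \ref{total}, the disk case is the theorem of Meeks and Yau \cite[Theorems 1 and 2]{MY}, with the local boundary regularity of \cite{HH}.

For surfaces, existence follows from the compactness theorem \cite[4.2.17]{Fe}. An integral $2$-current that is locally minimizing in $N$ is, away from its boundary, a smooth embedded minimal surface with locally constant multiplicity \cite[5.4.15]{Fe}. Near a regular point of its boundary $\gamma$ it equals $k\Sigma^++(k-1)\Sigma^-$, where $k\ge1$ and $\Sigma^\pm$ are smooth half disks on opposite sides of $\gamma$ (\cite{HS,St} and Schauder estimates).

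These results apply because the constraint of lying in $M$ is locally inactive. Here is the usual barrier argument. Near a point of $\partial M$ write $M=\{z\le g(x)\}$, $x\in\R^2$, with $g$ Lipschitz and piecewise smooth. For $\Lambda$ large, $|x|<1/\Lambda$ and small $t\ge0$, the graphs $z=g(x)+t(1-\Lambda|x|^2)$ again have mean convex faces and convex edges. Their upward unit normal field therefore has nonnegative distributional divergence. Let $W$ be an integral $3$-current supported near the point. By the divergence theorem, the boundary of $W\res(N\setminus M)$ has at least as much mass outside $M$ as on $\partial M$. So $|\Sigma+\partial W|\ge|\Sigma+\partial(W\res M)|\ge|\Sigma|$.

Finally, let $\Sigma_0$ be the component of $\operatorname{spt}\Sigma\setminus\gamma$ containing $\Sigma^+$. It does not contain $\Sigma^-$, where the multiplicity is different. Its boundary is a multiple of $\gamma$ by the constancy theorem, and hence equals $\gamma$. Minimality now forces $\Sigma=\Sigma_0$ with multiplicity one.
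\end{proof}

\section{Generic uniqueness of area minimizing disks}

\begin{thm}\label{disk}
For every compact, orientable, mean convex $3$-manifold $M$, the set $\U$ of curves bounding exactly one area minimizing disk is dense in $\E$, and is a countable intersection of open dense subsets of $\E$.
\end{thm}

\begin{proof}
Tame curves are dense, so Lemma \ref{key} below shows that $\U$ is dense.

Every $\gamma\in\E$ bounds at least one area minimizing disk. Indeed, take tame curves $\gamma_i\to\gamma$ and a common parallel $\alpha$. Then $a(\gamma_i)\le a(\alpha)+|\partial M|$, so Lemma \ref{compact} applies to minimizers for the $\gamma_i$.

Consequently $\E\setminus\U=\bigcup_nF_n$, where $F_n$ consists of the curves that bound two normalized area minimizing disks $u,v$ with
$$|u|\le n,\qquad |v|\le n,\qquad \|u-v\|_{L^2(B)}\ge1/n.$$
Each $F_n$ is closed by Lemma \ref{compact}. Thus $\U$ is the intersection of the open sets $\E\setminus F_n$, and these are dense because they contain $\U$.
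\end{proof}

It remains to prove the lemmas.

\begin{lem}\label{key}
Let $\gamma\in\E$ be tame. There are diffeomorphisms $\Phi$ of $M$, arbitrarily $C^\infty$-close to the identity, such that $\Phi\circ\gamma\in\U$.
\end{lem}

\begin{proof}
Around a regular point choose coordinates $(x,y,z)\in(-2,2)^3$ in which $M=\{z\ge0\}$ and $\gamma$ is the $x$-axis. Fix a smooth function $\chi(y,z)$ supported in the unit disk, with $\chi(0,0)=1$. Fix functions $h_1,h_2,\ldots\in C_c^\infty(-1,1)$ whose span is dense in $L^2(-1,1)$, scaled so that $\|h_j\|_{C^j}\le2^{-j}$. For $c$ in the compact product space $Q=[-1,1]^{\mathbb N}$, put
$$\Phi_c(x,y,z)=\Big(x,\ y+\epsilon\,\chi(y,z)\sum_jc_jh_j(x),\ z\Big),\qquad \gamma_c=\Phi_c\circ\gamma,$$
where $\Phi_c$ is the identity outside the chart. For small $\epsilon>0$, the $\Phi_c$ are diffeomorphisms of $M$, as close to the identity as we wish, and they depend continuously on $c$ in $C^\infty$.

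A $\lambda$-Lipschitz map multiplies areas by at most $\lambda^2$, so $a(\gamma_c)$ is continuous in $c$. Choose $K>a(\gamma)$. The function
$$J(c)=a(\gamma_c)+K\sum_jc_j^2\ \in[0,\infty]$$
is lower semicontinuous, so it attains its minimum at some $c\in Q$. Since $J(c)\le J(0)<K$, we have $|c_j|<1$ for every $j$. We claim that $\gamma_c\in\U$.

Let $\Sigma$ be any minimizer spanning the tame curve $\gamma_c$. By Lemma \ref{total} and Theorem \ref{reg}, it has area $a(\gamma_c)$ and is smooth up to the boundary in the chart. Let $\nu$ be its outward unit conormal there. Fix $j$, and let $e_j$ be the $j$th coordinate vector. For small $|t|$, the surface $\Sigma_t=\Phi_{c+te_j}\Phi_c^{-1}(\Sigma)$ spans $\gamma_{c+te_j}$. Therefore
$$|\Sigma_t|+K(c_j+t)^2\ \ge\ a(\gamma_{c+te_j})+K(c_j+t)^2\ \ge\ a(\gamma_c)+Kc_j^2,$$
with equality at $t=0$. So the left side has derivative zero at $t=0$. Since $\Sigma$ is minimal, the first variation formula gives
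\begin{equation}\label{balance}
\epsilon\int_{\gamma_c}h_j(x)\,\langle\nu,\partial_y\rangle\,ds=-2Kc_j\qquad\text{for all }j.
\end{equation}

The right side does not depend on $\Sigma$. As the $h_j$ span a dense subspace, the function $\langle\nu,\partial_y\rangle$ on the arc $|x|<1$ is the same for all minimizers. Moreover, $\nu$ is orthogonal to the tangent of $\gamma_c$, and this tangent spans $T\partial M$ together with $\partial_y$. So the projection $\nu^\top$ of $\nu$ to $T\partial M$ is the same for all minimizers. Since $\Sigma\subset M$,
$$\nu=\nu^\top+\sqrt{1-|\nu^\top|^2}\;\mathbf n,$$
where $\mathbf n$ is the outward unit normal of $\partial M$. Thus all minimizers have the same conormal along the arc, and they coincide by the next lemma.
\end{proof}

The following fact is classical; compare \cite[Section 7]{Mo}.

\begin{lem}\label{cauchy}
Suppose that compact sets $\Sigma,\Sigma'\supset\gamma$ have properties (1) and (2) of Theorem \ref{reg}, and that their conormals agree along an arc of regular points of $\gamma$. Then $\Sigma=\Sigma'$.
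\end{lem}

\begin{proof}
We use Aronszajn's theorem \cite{Ar}: on a connected domain, a solution of a linear homogeneous second order elliptic equation with smooth real coefficients is zero if it vanishes to infinite order at one point.

Near a point of the arc, $\Sigma'$ is the normal graph over $\Sigma$ of a smooth function $w$, with $w=0$ and $Dw=0$ on the arc. Subtracting the minimal surface equations for $w$ and for $0$ gives an equation of the above kind for $w$. It shows that $D^2w$ also vanishes on the arc. Extend the coefficients smoothly across the arc, and extend $w$ by zero. The result is a $C^2$ solution that vanishes on an open set, so $w=0$.

Hence the set of points of $\Sigma\setminus\gamma$ near which the two surfaces coincide is nonempty. It is open by definition. It is closed in $\Sigma\setminus\gamma$, because at a limit point the surfaces have contact of infinite order and Aronszajn's theorem applies again. By connectedness $\Sigma\subset\Sigma'$, and by symmetry they are equal.
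\end{proof}

\begin{lem}\label{compact}
Let $\gamma_i\to\gamma$ in $\E$, and let $u_i$ be normalized area minimizing disks spanning $\gamma_i$, with $|u_i|\le n$. Then a subsequence converges in $L^2$ to a normalized area minimizing disk $u$ spanning $\gamma$, with $|u|\le n$.
\end{lem}

\begin{proof}
The maps are conformal, so their energies equal their areas. By the Courant--Lebesgue lemma, for $z\in\overline B$ and small $\delta$ there are radii $\rho_i\in(\delta,\sqrt\delta)$ such that $u_i$ has length at most $C\sqrt{n/|\log\delta|}$ on $\{\zeta\in B:|\zeta-z|=\rho_i\}$.

For $z\in S^1$, this and the three point normalization show as usual that the boundary maps $\psi_i$ are equicontinuous. For $z\in B$, the short loop bounds a disk of small area in $M$, obtained by coning and retracting. By minimality, $u_i$ then has uniformly small energy near $z$. Harmonic maps of small energy satisfy uniform interior bounds on all derivatives \cite{SU}.

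So a subsequence converges smoothly on compact subsets of $B$, weakly in $W^{1,2}$ and strongly in $L^2$ to a conformal harmonic map $u$ with $|u|\le n$. Its trace is $\gamma\circ\psi$, where $\psi=\lim\psi_i$. A harmonic map of finite energy with continuous trace is continuous on $\overline B$ (\cite{Qi}, \cite[Corollary 1.6]{MS}). Thus $u$ spans $\gamma$ and is normalized. Finally, a competitor for $u|_{\overline B_r}$ becomes one for $u_i|_{\overline B_r}$ after we attach an annulus whose area tends to zero. Hence $u$ is area minimizing.
\end{proof}

\section{Generic uniqueness of absolutely area minimizing surfaces}

\begin{thm}\label{surface}
For every compact, orientable, mean convex $3$-manifold $M$, the set $\V$ of curves bounding exactly one absolutely area minimizing surface is dense in $\F$, and is a countable intersection of open dense subsets of $\F$.
\end{thm}

The theorem follows from the next two propositions.

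\begin{prop}\label{density}
Every tame $\gamma\in\F$ is carried into $\V$ by diffeomorphisms of $M$ arbitrarily $C^\infty$-close to the identity. In particular, $\V$ is dense in $\F$.
\end{prop}

\begin{proof}
The proof of Lemma \ref{key} applies word for word. It used only Lemma \ref{total}, Theorem \ref{reg}, Lemma \ref{cauchy}, and the fact that diffeomorphisms carry competitors to competitors.
\end{proof}

\begin{prop}
$\V$ is a countable intersection of open subsets of $\F$.
\end{prop}

\begin{proof}
We use the notation of Definition \ref{surfdef}.

\noindent{\bf Claim:} Let $\gamma_i\to\gamma$ have a common parallel. Suppose that currents $S_i$ of bounded mass define minimizers $\Sigma_i$ spanning $\gamma_i$. Then a subsequence converges in the flat norm to a current $S$ that defines a minimizer $\Sigma$ spanning $\gamma$.

\noindent{\em Proof of the Claim:} By the compactness theorem and the isoperimetric inequality \cite[4.2.17, 4.4.2]{Fe}, after passing to a subsequence we have $S_i=S+\partial W_i$, with $S$ and $W_i$ integral currents in $M$ and $\sum|W_i|<\infty$. Let $G=\{\operatorname{dist}(\cdot,\gamma)>r\}$. For large $i$, the annuli $R_i$ and $R$ agree in $G$. So for almost every $r>0$, slicing gives
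$$\Sigma_i\res G=\Sigma\res G+\partial(W_i\res G)+T_i,\qquad |T_i|\to0.$$
Since $\Sigma_i\res G$ is minimizing, every integral cycle $Z$ in $M$ satisfies
$$|\Sigma\res G|\le\liminf|\Sigma_i\res G|\le\liminf|\Sigma\res G+T_i+Z|=|\Sigma\res G+Z|.$$
Letting $r\to0$ proves the claim.

Applied to tame approximations, as in the proof of Theorem \ref{disk}, the claim shows that every curve in $\F$ bounds a minimizer. So $\F\setminus\V=\bigcup_nF_n$, where $F_n$ consists of the curves with two minimizers defined, for some parallel, by currents of mass at most $n$ at flat distance at least $1/n$ from each other.

Suppose that $\gamma_i\in F_n$ and $\gamma_i\to\gamma$. Passing to a common parallel keeps the masses bounded and the distances unchanged. The claim then gives two distinct currents, and hence two distinct minimizers spanning $\gamma$. Therefore $\F\setminus\V=\bigcup_n\overline{F_n}$.
\end{proof}

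\section{Further remarks}

\subsection*{Smooth curves}
Section 5 of \cite{CE} asks about the $C^k$-topology. Suppose that $\partial M$ is smooth and $1\le k\le\infty$. Then both theorems hold for the spaces of $C^k$ embeddings with the $C^k$-topology. Density follows from Lemma \ref{key} and Proposition \ref{density}, since smooth embeddings are dense. The $G_\delta$ property is inherited from the coarser $C^0$-topology.

\subsection*{Curves of positive area}
Suppose that minimizers are required to have total area $a(\gamma)$ even when $\mathcal H^2(\gamma)>0$. The function $\gamma\mapsto\mathcal H^2(\gamma)$ is upper semicontinuous on curves in $\partial M$, so the curves of area zero form a $G_\delta$ set. The uniqueness curves constructed above are tame and so belong to it. Its intersections with $\U$ and $\V$ are therefore dense $G_\delta$ subsets of $\E$ and $\F$. By Lemma \ref{total}, they consist of uniqueness curves in this sense as well.

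With this reading, however, the set of all uniqueness curves need not be a $G_\delta$. Let $M=S^2\times[0,1]$ with the product metric, where $S^2$ is the unit sphere. A curve in $S^2\times\{0\}$ has two complementary domains $\Omega_1,\Omega_2$. The projection to $S^2$ of a spanning disk or surface covers one of them, because its degrees over the two differ by one. It follows that the least total area is $\min(|\Omega_1|,|\Omega_2|)$, and that only the domains themselves can attain it. So uniqueness holds exactly when $|\Omega_1|\ne|\Omega_2|$.

Let $X$ be the closure, in the space of curves, of the set of smooth curves that bisect the area of $S^2\times\{0\}$. It is a Baire space, since injective maps form a $G_\delta$ subset of $C^0(S^1,S^2)$. By lower semicontinuity, both domains have area at most $2\pi$ for every curve in $X$. Hence the curves of area zero form a dense $G_\delta$ subset of $X$ on which uniqueness fails.

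On the other hand, $X$ contains every curve $\gamma$ with $|\Omega_1|<|\Omega_2|<2\pi$. To see this, take a homeomorphism of $S^2$ that sends the equator to $\gamma$. It sends two nearby circles of latitude into $\Omega_1$ and $\Omega_2$, and so does a diffeomorphism close to it. That diffeomorphism sends some intermediate circle to a bisecting curve near $\gamma$.

Such curves $\gamma$ are dense in $X$: in a smooth bisecting curve, insert a small arc of positive area \cite{Os}, and adjust the two areas by a small bump elsewhere. So the uniqueness curves are dense in $X$ and miss a dense $G_\delta$ subset of $X$. By Baire's theorem they do not form a $G_\delta$ set.

\end{document}
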